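\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\tr{{\rm tr}\,}
\def\Ad{{\rm Ad}\,}
\def\ad{{\rm ad}}
\def\IR{{\mathbb R}}
\def\IC{{\mathbb C}}
\def\IZ{{\mathbb Z}}
\def\IF{{\mathbb F}}
\def\IK{{\mathbb K}}
\def\ID{{\mathbb D}}
\def\g{{\mathfrak g}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Universality of Good Words in $SL(2,{\bf C})$, and the Solutions of a Quaternionic Pell Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marshall and Martin showed that good words in two elements of $SL(2,\IC)$ yield polynomial solutions of a quaternionic Pell equation, and that the roots of the associated trace polynomials are dense among the groups which are not discrete and free. We prove a converse to the first result which greatly strengthens the second. Near a given parameter, every holomorphic solution of the equation which is real at real points is a limit of words if and only if the group is not discrete and the parameter avoids three degenerate lines, \S 6. Accuracy $\epsilon$ is reached by words of length polynomial in $\log(1/\epsilon)$, \S 5. Consequently the trace polynomials approximate arbitrary holomorphic functions (arbitrary squares, in the parabolic slice), \S 7, and so do Fricke's polynomials, \S 8. In \S 9 we show that the exact converse fails: the normalised integral solutions form a free group of infinite rank, in which the words are a free factor of rank three.
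\end{abstract}

\section{Introduction.}

It has been known since Fricke \cite{FK} that the traces of all words in $A,B\in SL(2,\IC)$ are integer polynomials in the traces of $A$, $B$ and $AB$. Much less is known about which polynomials occur. For M\"obius transformations $f,g$ the convenient parameters are
\[ \beta(f)={\rm tr}^2(f)-4,\qquad \gamma(f,g)=\tr[f,g]-2, \]
where $[f,g]=fgf^{-1}g^{-1}$. A word $w(a,b)$ is {\em good} if the exponents of $b$ in it are alternately $1$ and $-1$, starting with either. When $g$ has order two, every element of $\langle f,g\rangle$ is given by a good word. Gehring and Martin \cite{GM} discovered that each good word has a {\em trace polynomial} $p_w\in\IZ[x,z]$, with
\[ \gamma(f,w(f,g))=p_w(\beta(f),\gamma(f,g)). \]
Marshall and Martin \cite{MM} derived this from an identity for the whole matrix of the word. Put
\[ a_1=x+4,\qquad a_2=-z,\qquad a_3=z-x,\qquad \Delta=a_1a_2a_3 . \]
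After a linear change of coordinates, given in \S 2, their results include the following \cite[Theorems 5.2, 7.1 and 12.1]{MM}.

\begin{theorem}[Marshall--Martin]\label{MMthm}
{\rm (i)} The matrix of a word of even length in $a$ and $bab^{-1}$ is determined by four polynomials $q_i$ with $2q_i\in\IZ[x,z]$, $q_0(0,0)=1$ and
\begin{equation}\label{pell}
q_0^2+a_2a_3\,q_1^2+a_3a_1\,q_2^2+a_1a_2\,q_3^2=1 .
\end{equation}
The quadruples with these properties form a group ${\cal V}$ under quaternion multiplication.

{\rm (ii)} Let $\beta=\beta(f)\neq-4$ and let $g$ have order two. Unless $\langle f,g\rangle$ is discrete and equal to the free product $\langle f\rangle*\langle g\rangle$, every neighbourhood of $\gamma(f,g)$ contains a root of a non-zero polynomial $p_w(\beta,\cdot)$.
\end{theorem}

Part (ii) is related to Sullivan's stability theorem \cite{Sul}, and there are several results of the same kind. For $\beta=0$, Martin \cite{Mar} showed that the value $0$ can be replaced by any other value. Deroin and Dujardin \cite{DD} proved that the level sets of the traces of random words equidistribute. Glutsyuk \cite{Glu} produced relations near non-discrete free subgroups of any Lie group, by studying limits of words on shrinking sets of parameters. In another direction, the recent computer-assisted proof of Bowditch's conjecture \cite{TZZ} shows that for punctured torus groups the traces of simple curves suffice to detect the stable locus. These results concern the places at which a trace takes particular values. Here we ask which {\em functions} the words can approximate on a fixed open set, and whether the conditions in (i) are the only ones that words satisfy. The answers are as follows.

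\begin{enumerate}
\item {\bf [Holomorphic solutions]} Let $g$ have order two. There is a bidisk about $(\beta(f),\gamma(f,g))$ on which every holomorphic solution of (\ref{pell}), real at real points, is a limit of words if and only if $\langle f,g\rangle$ is not discrete and $\Delta\neq0$ at the centre (Theorem \ref{main}).
\item {\bf [Word length]} Accuracy $\epsilon$ is then attained by words of length $O(\log^\kappa(1/\epsilon))$, with $\kappa$ an absolute constant. No $\kappa<3$ is possible.
\item {\bf [Trace polynomials]} Under the hypotheses of (ii), every neighbourhood of $\gamma(f,g)$ contains a disk on which the $p_w(\beta,\cdot)$ approximate every holomorphic function, or every square if $\beta=0$ (Theorem \ref{values}). Approximating the single function $(z-z_0)^2$ recovers (ii). There is a similar result for Fricke's polynomials (Corollary \ref{fricke}).
\item {\bf [Large domains]} Theorem \ref{criterion} gives a necessary and sufficient condition for approximation on a given compact set. If $f$ is an irrational rotation, approximation holds on the whole upper half-plane. If $f$ is parabolic it holds on the upper half of the unit disk, and on no larger domain (Theorem \ref{slices}).
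\item {\bf [Polynomial solutions]} The group ${\cal V}$ is free of infinite rank, and the words form a free factor of rank three (Theorem \ref{free}). So the exact converse of (i) is false.
\end{enumerate}

The last statement contrasts with the equation $P^2-(x^2-1)Q^2=1$, whose polynomial solutions are, up to sign, the powers of a single one. Marshall and Martin discuss the generation of a larger group ${\cal U}$ of units in \cite[\S 8.1]{MM}, but this does not decide whether ${\cal V}$ consists of words.

The proofs begin by showing that a closed group of maps contains the square roots of its small elements. For word maps on compact unitary groups this step appears in \cite[\S 6]{Pos}. The length bound uses the commutator recursion of Solovay and Kitaev \cite{DN}; a version for $SU(2)$-valued functions has been studied by Rossi \cite{Ros}. For holomorphic maps each application of this recursion shrinks the domain, and the main point of \S 5 is a second recursion which makes up the loss. We do not find the best exponent $\kappa$, and in general we give no estimate for the size of the bidisk.

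\section{Good words and the Pell equation.}

Choose $n_i$ with $4n_i^2=a_i$. Since $a_1+a_2+a_3=4$ we have $n_1^2+n_2^2+n_3^2=1$. Let $I_1,I_2,I_3\in SU(2)$ be Hamilton's units, with $I_1I_2=I_3$, and set
\[ e_1=4n_2n_3I_1,\qquad e_2=4n_3n_1I_2,\qquad e_3=4n_1n_2I_3 . \]
Then $e_1^2=-a_2a_3$ and $e_1e_2=-e_2e_1=a_3e_3$, and similarly after a cyclic permutation of the indices. The quaternion
\[ \bu=q_0+q_1e_1+q_2e_2+q_3e_3 \]
has trace $2q_0$, and its determinant $N(\bu)$ is the left side of (\ref{pell}). We call $\bu$ a {\em solution} if its coordinates $q_i$ are functions of $(x,z)$ satisfying (\ref{pell}). Changing the sign of $n_i$ conjugates $\bu$ by $I_i$, so the operator norm $\|\bu\|$ is well defined. On a compact set where $\Delta\ne0$ it is comparable with $\max|q_i|$.

Let
\[ A=n_1+n_3I_2+n_2I_3,\qquad B=I_2,\qquad A'=BAB^{-1}=n_1+n_3I_2-n_2I_3 . \]
The words of even length in $a$ and $bab^{-1}$ are the regular balanced even words of \cite{MM}. Their values at $(A,B)$ form a group ${\cal G}$ of solutions, generated by
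\begin{align*}
\bw_1&=A^2=\tfrac12(a_1-2+e_2+e_3),\\
\bw_2&=A'^2=\tfrac12(a_1-2+e_2-e_3),\\
\bw_3&=A'A^{-1}=\tfrac12(2-a_2-e_1-e_3).
\end{align*}
We see that $\beta(A)=x$ and $\gamma(A,B)=z$, while $B$ represents an involution. Write $\Gamma(x,z)$ for the image of $\langle A,B\rangle$ in $PSL(2,\IC)$. For $z\neq0$ any group with these parameters is conjugate to it \cite{GM}. The values of ${\cal G}$ at $(x,z)$ project to a subgroup of index at most four in $\Gamma(x,z)$, so the two groups are discrete or not together.

In the quaternion algebra of \cite[\S 7]{MM} the elements ${\bf j}$, $(x-z){\bf i}-{\bf k}$, $z{\bf i}+{\bf k}$ multiply as $e_1,e_2,e_3$ do, and the $\bw_i$ become the generators used there. In the notation of that paper
\[ (q_0,q_1,q_2,q_3)=(r_w,\;t_w,\;g_w,\;g_w+w_w),\qquad g_w=(s_w-zw_w)/x, \]
and our ${\cal V}$ is their ${\cal V}_0$. In particular ${\cal G}\subset{\cal V}$.

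For a solution $\bu$ put $p=\gamma(A,\bu)$. By \cite[Theorem 5.3]{MM}, or by a direct calculation which applies to every solution,
\begin{equation}\label{p1}
p=a_2a_3\big(xq_1^2-a_1(q_3-q_2)^2\big).
\end{equation}
As $a_2+a_3=-x$, any quaternion, with $p$ defined by (\ref{p1}), satisfies
\begin{equation}\label{p2}
xN(\bu)-p=xq_0^2-a_1(a_3q_2+a_2q_3)^2 .
\end{equation}

A holomorphic function on $U\subset\IC^2$ is {\em symmetric} if it is real on $U\cap\IR^2$, and a solution is symmetric if its coordinates are. Every limit of words is symmetric. The condition is void when $U$ misses $\IR^2$. Our two main theorems are these.

\begin{theorem}\label{main}
For $\omega=(\beta,\gamma)\in\IC^2$ the following are equivalent.
\begin{enumerate}
\item $\Gamma(\omega)$ is not discrete and $(\beta+4)\gamma(\gamma-\beta)\neq0$.
\item There is a bidisk $U$ centred at $\omega$ on which every symmetric holomorphic solution of (\ref{pell}) is a locally uniform limit of elements of ${\cal G}$.
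\end{enumerate}
When they hold, every sufficiently small $U$ will serve. Moreover, given such a solution and a compact subset of $U$, accuracy $\epsilon$ on that subset is attained by a word of length $O(\log^\kappa(1/\epsilon))$ as $\epsilon\to0$. Here $\kappa$ is an absolute constant, and the statement is false for every $\kappa<3$.
\end{theorem}

\begin{theorem}\label{free}
The group ${\cal G}$ is free of rank three, and ${\cal V}={\cal G}*F$ where $F$ is a free group of countably infinite rank.
\end{theorem}

Theorem \ref{main} is proved in \S 6, after the preparations of the next three sections. Theorem \ref{free} is proved in \S 9.

\section{Square roots.}

Let $S$ be a compact space and $H$ a uniformly closed group of continuous maps $S\to SL(2,\IC)$. Let $L(H)$ be the set of continuous traceless $X$ with $e^{tX}\in H$ for all real $t$. The product formulae
\[ e^{X+Y}=\lim\,(e^{X/n}e^{Y/n})^n,\qquad e^{XY-YX}=\lim\,[e^{X/n},e^{Y/n}]^{n^2} \]
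hold in any Banach algebra, so $L(H)$ is a closed real Lie algebra. It is invariant under $\Ad h:X\mapsto hXh^{-1}$ whenever $h$ normalises $H$. We write $\ad(X)Y=XY-YX$, and keep square brackets for group commutators.

The next lemma should be compared with \cite[Proposition 6.1]{Pos}. It will matter that $\epsilon$ does not depend on $S$.

\begin{lemma}\label{sqrt}
Let $h_1,\dots,h_m:S_0\to SL(2,\IC)$ be continuous maps on a compact space, and $\sigma_j=\pm1$. Suppose that the operator $\Psi=\sum\sigma_j\Ad h_j$ on traceless matrices satisfies $\|2\Psi-1\|\le1/4$ throughout $S_0$. Then there is $\epsilon>0$ with the following property. If $S\subset S_0$ is compact, $H$ is a closed group of maps on $S$ normalised by each $h_j$, and $u\in H$ has $\|u-1\|<\epsilon$ on $S$, then $\log u\in L(H)$.
\end{lemma}
\noindent{\bf Proof.} All norms are suprema over $S$, and implied constants depend only on $m$ and bounds for the $h_j$ on $S_0$. The map $\Phi(y)=\prod_j(h_jyh_j^{-1})^{\sigma_j}$ preserves $H$, and $\Phi(e^W)=\exp(\Psi W+O(\|W\|^2))$ for small traceless $W$.

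Suppose $e^X\in H$ with $X$ traceless and $\|X\|\le\delta$, and put $s=e^{X/2}$. Define $y_n\in H$ by
\[ y_0=1,\qquad y_{n+1}=y_n\Phi(y_n^{-2}e^X). \]
If $y_n=se^Z$ with $\|Z\|\le\delta$, as is the case for $n=0$, then
\[ y_n^{-2}e^X=e^{-Z}s^{-1}e^{-Z}s=\exp\big(-2Z+O(\delta\|Z\|)\big). \]
Hence $y_{n+1}=se^{Z'}$ with $Z'=(1-2\Psi)Z+O(\delta\|Z\|)$. For small $\delta$ this gives $\|Z'\|\le\|Z\|/2$. Thus $y_n\to s$, and $s\in H$. By repetition $e^{X/2^n}\in H$ for all $n$, and since $H$ is a closed group, $X\in L(H)$. Take $\epsilon$ so small that $\|\log u\|\le\delta$. \hfill$\Box$

\section{Approximation on compact sets.}

For compact $K\subset\IC^2$ let ${\cal A}(K)$ be the uniform closure of $\IR[x,z]$ on $K$. We call $K$ {\em admissible} if $\Delta$ is invertible in ${\cal A}(K)$. Then
\[ \g(K)={\cal A}(K)e_1+{\cal A}(K)e_2+{\cal A}(K)e_3 \]
is closed. Let $H(K)$ be the uniform closure of ${\cal G}$ on $K$. To apply \S 3 we regard all these as matrix functions on the compact set of $(n_1,n_2,n_3)$ lying over $K$. Clearly $L(H(K))\subset\g(K)$.

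Conjugation by $I_1$ inverts $A$ and $A'$, and conjugation by $I_2$ interchanges them. So the group $\langle A,I_1,I_2\rangle$ normalises ${\cal G}$. Let ${\cal E}$ be the ring of integer combinations of the operators $\Ad h$ on traceless matrices, with $h$ in this group. It contains
\[ P_0=1+\Ad(AI_1),\qquad P_i=1+\Ad I_i\quad(i=1,2,3). \]

\begin{lemma}\label{scalars}
For every $m\in\IZ[x,z]$, multiplication by $2\Delta m$ belongs to ${\cal E}$. Also $P_ie_j=2\delta_{ij}e_j$ and $P_jP_0e_i=\pm a_je_j$ for $1\le i,j\le3$.
\end{lemma}
\noindent{\bf Proof.} Use the complex bilinear form for which the $I_i$ are orthonormal. If $v$ is traceless with $\langle v,v\rangle=1$, then $(1+\Ad v)X=2\langle v,X\rangle v$. Now $AI_1=n_1I_1+n_2I_2-n_3I_3$. This gives the last two formulae, and also
\[ P_0P_iP_0=a_iP_0,\qquad P_iP_0P_i=a_iP_i,\qquad P_1+P_2+P_3=2 . \]
By the first of these and induction, $mP_0\in{\cal E}$ for all $m\in\IZ[a_1,a_2,a_3]=\IZ[x,z]$. By the other two, $\sum_{i=1}^3P_i\,(m\Delta a_i^{-1}P_0)\,P_i=2\Delta m$. \hfill$\Box$

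\bigskip

Let us say that $\bu\in{\cal G}$ is {\em non-degenerate} on $K$ if $q_1,q_2,q_3$ generate the unit ideal of ${\cal A}(K)$. The following is a non-commutative counterpart of the classical theorems on approximation by integer polynomials \cite{Fer}.

\begin{theorem}\label{criterion}
Let $K$ be admissible. Then $\exp\g(K)\subset H(K)$ if and only if
\begin{itemize}
\item[{\rm(a)}] some $m\in\IZ[x,z]$ satisfies $|2m-1|<1$ on $K$, and
\item[{\rm(b)}] for each $\epsilon>0$ some non-degenerate $\bu\in{\cal G}$ satisfies $\|\bu-1\|<\epsilon$ on $K$.
\end{itemize}
If $K_0$ is admissible and satisfies {\rm(a)}, then for all compact $K\subset K_0$ it is enough to verify {\rm(b)} for one value of $\epsilon$, which depends only on $K_0$.
\end{theorem}
\noindent{\bf Proof.} We prove the last statement first; with $K_0=K$ it gives sufficiency. The integer polynomials $(1-(1-2m)^n)/2$ tend to $1/2$ on $K_0$. So the closure of $\IZ[x,z]$ contains $\IZ[1/2]$, hence $\IR$, and is all of ${\cal A}(K_0)$. Choose $m'\in\IZ[x,z]$ with $|4\Delta m'-1|\le1/4$ on $K_0$. By Lemma \ref{scalars} we may take $\Psi=2\Delta m'$ in Lemma \ref{sqrt}. This provides $\epsilon$, which we may suppose is less than $1/10$.

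Let $K\subset K_0$, let $\bu$ be as in (b), and write $L=L(H(K))$. Then $\log\bu\in L$. Since $L$ is a closed real vector space invariant under ${\cal E}$, it is invariant under multiplication by $\Delta{\cal A}(K)={\cal A}(K)$. If $q_0=\cos\theta$, then
\[ q_1e_1+q_2e_2+q_3e_3=\frac{\sin\theta}{\theta}\log\bu, \]
and $\sin\theta/\theta$ is a real power series in $q_0-1$. So the left side is in $L$. Applying $P_jP_0P_i$ and dividing by $2a_j$ gives $q_ie_j\in L$ for all $i,j$. As $\bu$ is non-degenerate, $e_j\in L$. Hence $L=\g(K)$.

Conversely suppose $\exp\g(K)\subset H(K)$. For small real $c\neq0$ the solution $(1-c^2a_2a_3)^{1/2}+ce_1$ has a logarithm in $\g(K)$, so it is a limit of words. Their coordinates $q_1$ tend to $c$ and so are eventually invertible. This gives (b). It also shows that the closure of $\IZ[x,z]$ contains all small real constants, and hence $1/2$. This gives (a). \hfill$\Box$

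\bigskip

To pass to holomorphic solutions, consider domains $\Omega$ of the following two kinds, always with $\Delta\neq0$ on $\Omega$.

\medskip
\noindent{\bf Real case.} $\Omega$ is a bidisk with centre in $\IR^2$.

\noindent{\bf Complex case.} $\Omega$ is a bidisk one of whose factors misses the real axis, or $\Omega=\{\beta\}\times D$ with $D$ a convex domain in the upper half-plane.
\medskip

Fixing branches of the $n_i$ identifies the holomorphic solutions on $\Omega$ with the holomorphic maps $\Omega\to SL(2,\IC)$. In the complex case put $\IF=\IC$ and $Y_j=I_j/2$. In the real case put $\IF=\IR$. On $\Omega\cap\IR^2$ the coefficient of $I_j$ in $e_j$ is then everywhere real or everywhere imaginary, and we put $Y_j=I_j/2$ or $iI_j/2$ accordingly. The product of the three coefficients is $\Delta$, so an even number of them are imaginary. In both cases therefore
\begin{equation}\label{Y}
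\|Y_j\|=\tfrac12,\qquad \ad(Y_i)Y_j=\pm Y_l\quad\mbox{if }\{i,j,l\}=\{1,2,3\},
\end{equation}
and $Q=\IF+\IF Y_1+\IF Y_2+\IF Y_3$ is a quaternion algebra over $\IF$. Its group $Q^1$ of elements of determinant one is isomorphic to $SL(2,\IC)$, $SL(2,\IR)$ or $SU(2)$, and so is connected. A solution is symmetric exactly when it maps real points into $Q^1$.

\begin{lemma}\label{runge}
Let $\Omega$ be as above.
\begin{enumerate}
\item For compact $K\subset\Omega$, every symmetric holomorphic function on $\Omega$ belongs to ${\cal A}(K)$. In particular $K$ is admissible.
\item On any relatively compact subdomain, a symmetric holomorphic solution is a finite product of maps $\exp\sum\phi_jY_j$, where the $\phi_j$ are symmetric, holomorphic and as small as we please.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} 1. In the real case use the Taylor series. In the complex case one coordinate maps $K$ into a closed disk $E$ missing the real axis. By Runge's theorem, the function equal to $i$ on $E$ and to $-i$ on the mirror image of $E$ is a limit of polynomials, and by averaging these may be taken real. Thus $i\in{\cal A}(K)$. It remains to note that complex polynomials are dense in the holomorphic functions on $\Omega$.

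2. Let $\omega\in\Omega$ be any point, the centre in the real case. Join the map $F:\Omega\to SL(2,\IC)$ to a constant by the maps $F(\omega+t(\,\cdot-\omega))$, $0\le t\le 1$, and join that constant to $1$ in $Q^1$. Subdivide this path finely and take logarithms of successive quotients. \hfill$\Box$

\section{Word length.}

Let $\IF$, $Y_j$ and $Q$ be as above, and let $\zeta=(\zeta_1,\dots,\zeta_k)$. The power series $F=\sum F_\alpha\zeta^\alpha$ with coefficients in $Q$ and
\[ \|F\|_r=\sum_\alpha\|F_\alpha\|\,r^{|\alpha|}<\infty \]
form a Banach algebra ${\cal B}_r$. Let $\g_r$ be its traceless part. We show that in this setting density always comes with a rate.

\begin{theorem}\label{rate}
Let $G\subset{\cal B}_1$ be a finitely generated group of elements of determinant one, whose closure contains $e^X$ for every polynomial $X\in\g_1$. For each $R<1$ there is $C$ such that, whenever $X\in\g_1$, $\|X\|_1\le1$ and $0<\epsilon<1/2$, some $w\in G$ of length at most $C\log^\kappa(1/\epsilon)$ satisfies $\|w-e^X\|_R\le\epsilon$. The exponent $\kappa$ depends only on $k$.
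\end{theorem}

For $\epsilon,\eta>0$ and $\frac12\le R\le1$, let $\ell(\epsilon,\eta,R)$ be the least $\ell$ with the following property: if $\frac12\le r\le R$, $X\in\g_{r+\eta}$ and $\|X\|_{r+\eta}\le1$, then some $w\in G$ of length at most $\ell$ has $\|w-e^X\|_r\le\epsilon$.

This number is finite. Indeed the terms of $X$ of degree greater than $n$ contribute at most $(1+\eta)^{-n}$ to $\|X\|_r$, and the other coefficients are bounded by $2^n$. So only a compact family of polynomials has to be treated. Clearly $\ell$ does not decrease when $\epsilon$ decreases or $R$ increases.

In this section implied constants depend only on $k$. We shall use the identity
\begin{equation}\label{comm}
[s,t]-1=\big(\ad(s-1)(t-1)\big)\,s^{-1}t^{-1}.
\end{equation}
The first lemma is the Solovay--Kitaev step. It improves the accuracy, but doubles the loss of radius.

\begin{lemma}\label{SK}
There is an absolute constant $\epsilon_0\in(0,1)$ such that, for $\epsilon\le\epsilon_0$ and $R+\eta\le1$,
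\[ \ell(\epsilon^{4/3},2\eta,R)\le13\,\ell(\epsilon,\eta,R+\eta). \]
\end{lemma}
\noindent{\bf Proof.} Let $\frac12\le r\le R$ and $\|X\|_{r+2\eta}\le1$. Each word chosen below has length at most $\ell(\epsilon,\eta,R+\eta)$. Choose $w$ with $\|w-e^X\|_{r+\eta}\le\epsilon$. Then $w^{-1}e^X=\exp\sum\phi_jY_j$, where the $\phi_j$ have coefficients in $\IF$ and $\|\phi_j\|_{r+\eta}=O(\epsilon)$. By (\ref{Y}) we can write $\phi_jY_j=\ad(S_j)T_j$, where
\[ S_j=\pm\epsilon^{-1/2}\phi_jY_{j'},\qquad T_j=\epsilon^{1/2}Y_{j''} \]
have norm $O(\epsilon^{1/2})$ in $\g_{r+\eta}$. Choose words $s_j,t_j$ within $\epsilon$ of $e^{S_j},e^{T_j}$ in ${\cal B}_r$. There $s_j=1+S_j+O(\epsilon)$ and $t_j=1+T_j+O(\epsilon)$, so (\ref{comm}) gives $[s_j,t_j]=1+\phi_jY_j+O(\epsilon^{3/2})$. Hence $w\prod_{j=1}^3[s_j,t_j]=e^X+O(\epsilon^{3/2})$. \hfill$\Box$

\bigskip

The second lemma trades in the opposite direction. What matters is that the accuracy required on the right is only a power of $M$.

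\begin{lemma}\label{freq}
For each sufficiently large integer $M$ there is $C_M$, depending only on $M$ and $k$, such that for $0<\eta\le1$
\[ \ell(\epsilon_0,\eta/M,R)\le C_M\,\ell(M^{-8k-2},\eta,R). \]
\end{lemma}
\noindent{\bf Proof.} Let $\frac12\le r\le R$ and $\|X\|_{r+\eta/M}\le1$. Put $d=\lceil1/\eta\rceil$ and $\psi_\nu=(\zeta_\nu/r)^d$, so that $\|\psi_\nu\|_r=1$ and $\|\psi_\nu\|_{r+\eta}\le e^4$. Group the terms of $X$ as
\[ X=\sum_\alpha\psi^\alpha X_\alpha, \]
where each $X_\alpha$ has degree less than $d$ in each variable. Then $\sum\|X_\alpha\|_r\le1$ and $\|X_\alpha\|_{r+\eta}\le e^{4k}$. Let $X'$ be the part of the sum with $|\alpha|\le M^2$. We have $\|X'\|_r\le1$ and
\[ \|X-X'\|_r\le(1+\eta/M)^{-dM^2}\le e^{-M/2}. \]

Now $X'$ is a sum of $O(M^{2k})$ terms $Z=\psi^\alpha\phi Y_j$, where $\phi$ is a polynomial over $\IF$ with $\|\phi\|_{r+\eta}=O(1)$. Fix one of them, put $h=|\alpha|$, and take $j'\ne j$. As $\ad(Y_{j'})$ interchanges the other two basis vectors up to sign,
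\[ Z=\ad(S_h)\cdots\ad(S_1)S_0, \]
where $S_0=\pm\phi Y_{j''}$ and each of $S_1,\dots,S_h$ has the form $\psi_\nu Y_{j'}$. For $l\ge1$ we have $\|S_l\|_r=1/2$, so $\ad(S_l)$ has norm at most $1$ on ${\cal B}_r$.

Put $n=M^{4k+1}$. Since $\|S_l/n\|_{r+\eta}\le1$, there are words $s_l$ of length at most $\ell(n^{-2},\eta,R)$ with $s_l=1+S_l/n+O(n^{-2})$. This and the remaining estimates are in ${\cal B}_r$. Define
\[ c_0=s_0,\qquad c_l=[s_l,c_{l-1}],\qquad W_l=n^{l+1}(c_l-1). \]
Then $W_0=S_0+O(1/n)$. As long as $\|W_{l-1}\|_r\le\|S_0\|_r+1$, identity (\ref{comm}) gives
\[ W_l=\ad(S_l)W_{l-1}+O(1/n). \]
Because $\ad(S_l)$ does not increase norms, the errors merely add. For large $M$ it follows by induction that the bound on $W_{l-1}$ persists and that $W_h=Z+O(M^2/n)$. Therefore
\[ c_h^{\,n^h}=1+Z/n+O(M^2/n^2). \]
Let $v$ be the product of these words over all the terms $Z$. Then $v=1+X'/n+O(M^{4k}/n^2)$, and so
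\[ v^n=e^{X'}+O(M^{4k}/n)=e^X+O(1/M). \]
For large $M$ the error is less than $\epsilon_0$. The number of factors $s_l^{\pm1}$ in $v^n$ is bounded in terms of $M$ and $k$. \hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{rate}.} Put $\epsilon_j=\epsilon_0^{(4/3)^j}$. Iterating Lemma \ref{SK} gives
\begin{equation}\label{iter}
\ell(\epsilon_j,2^j\eta,R)\le13^j\,\ell(\epsilon_0,\eta,R+2^j\eta)\qquad\mbox{if }R+2^j\eta\le1 .
\end{equation}
Since $\epsilon_j$ decreases doubly exponentially, we can fix $J=J(k)$ so that Lemma \ref{freq} applies to $M=2^{J+1}$ and $\epsilon_J\le M^{-8k-2}$. That lemma, with $2^J\eta$ in place of $\eta$, and (\ref{iter}) yield
\begin{equation}\label{half}
\ell(\epsilon_0,\eta/2,R)\le C'\,\ell(\epsilon_0,\eta,R+2^J\eta)\qquad\mbox{if }R+2^J\eta\le1,
\end{equation}
where $C'=13^JC_M$ depends only on $k$. Given $\frac12\le R<1$, choose $\eta>0$ with $R+2^{J+2}\eta\le1$. Apply (\ref{iter}) once and then (\ref{half}) $j$ times. The increments of the radius in (\ref{half}) form a geometric series with sum less than $2^{J+1}\eta$, so
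\[ \ell(\epsilon_j,\eta,R)\le13^j\,\ell(\epsilon_0,2^{-j}\eta,R+\eta)\le(13C')^j\,\ell(\epsilon_0,\eta,1) \]
for all $j$. This is the theorem, with $\kappa=\log(13C')/\log(4/3)$. \hfill$\Box$

\section{Proof of Theorem \ref{main}.}

\subsection{Non-discrete groups.}

Assume statement 1. The values of ${\cal G}$ at $\omega$ form a non-discrete group and have coordinates in $\frac12\IZ[\beta,\gamma]$. So the ring $\IZ[\beta,\gamma]$ contains some $t$ with $0<|t|<1$. The sets $t^n(\IZ+\IZ t)$ come arbitrarily close to $1/2$, whether or not $t$ is real. Hence $|2m(\omega)-1|<1$ for some $m\in\IZ[x,z]$. A small bidisk about $\omega$ is a domain of one of the two kinds in \S 4. So by Lemma \ref{runge} a small closed bidisk $K_0$ about $\omega$ is admissible and satisfies (a). Let $\epsilon<1$ be the constant which Theorem \ref{criterion} gives for $K_0$.

Choose $\bu\in{\cal G}$ with $0<\|\bu(\omega)-1\|<\epsilon$. As $\bu(\omega)\ne\pm1$, we have $q_i(\omega)\ne0$ for some $i\ge1$. Let $U\subset K_0$ be any bidisk about $\omega$ on which $\|\bu-1\|<\epsilon$ and $q_i\neq0$. For compact $K\subset U$, Lemma \ref{runge} gives $1/q_i\in{\cal A}(K)$, so $\bu$ is non-degenerate. By Theorem \ref{criterion}, $\exp\g(K)\subset H(K)$.

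Now fix a compact subset of $U$. Translate $\omega$ to $0$ and scale the coordinates by positive factors, so that the closed unit bidisk lies in $U$ and the given set lies in the open unit bidisk. Uniform convergence on a slightly larger bidisk implies convergence in ${\cal B}_1$. So ${\cal G}$ satisfies the hypothesis of Theorem \ref{rate}, with $k=2$. By Lemma \ref{runge} a symmetric holomorphic solution on $U$ is a finite product of maps $e^X$ with $X\in\g_1$ and $\|X\|_1\le1$. Approximating each factor proves statement 2 and the bound on the length.

\subsection{Discrete groups and the degenerate lines.}

Assume statement 2. For real $t$ the solutions $\exp(te_i)$ are entire and symmetric, so they are limits of words on $U$.

Suppose that $U$ meets the line $a_i=0$, and let $\{i,j,l\}=\{1,2,3\}$. On this line $A^2=A'^2=-1$ if $i=1$, $A'=A$ if $i=2$, and $A'=A^{-1}$ if $i=3$. So each element of ${\cal G}$ restricts, up to sign, to a power of $\bw_3$ in the first case and of $\bw_1$ in the others. Its coordinate $q_0$ is therefore $\pm T_n(s)$, where $T_n$ is a Chebyshev polynomial and $s=1-a_j/2$ is a coordinate on the line. Since $|T_n(s)|\to\infty$ for $s\notin[-1,1]$, a limit of such functions on an open set is again a polynomial. But $\exp(e_i)$ has $q_0=\cos\sqrt{a_ja_l}=\cos(2\sqrt{1-s^2})$, which is not a polynomial.

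Thus $\Delta\neq0$ on $U$. At each point of $U$, the closure of the values of ${\cal G}$ then contains a non-trivial one-parameter group, so $\Gamma$ is not discrete there. This proves statement 1, and shows that it is an open condition.

\subsection{The exponent.}

Scale the coordinates so that $U$ is the unit bidisk. Let $c_\alpha$ be independent and uniformly distributed in $[-1,1]$. For a small fixed $\delta>0$ consider the symmetric solution
\[ q_1=\delta\sum_\alpha c_\alpha(\zeta/2)^\alpha,\qquad q_2=q_3=0,\qquad q_0=(1-a_2a_3q_1^2)^{1/2}. \]
Suppose the coordinate $q_1$ of a given word is within $e^{-n}$ of this one on the bidisk of radius $1/2$. By Cauchy's estimates each $c_\alpha$ is then confined to an interval of length $2\delta^{-1}4^{|\alpha|}e^{-n}$. For large $n$ and $|\alpha|\le n/4$ this has probability at most $e^{-n/2}$, and there are at least $n^2/32$ such $\alpha$. So the word succeeds with probability at most $e^{-n^3/64}$. There are at most $5^{n^3/200}$ words of length at most $n^3/200$ in $a$ and $b$. By the Borel--Cantelli lemma, almost surely none of them succeeds once $n$ is large. Hence $\kappa\ge3$. \hfill$\Box$

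\section{Values of trace polynomials.}

Fix $\beta\neq-4$, and let $D\subset\IC\setminus\{0,\beta\}$ be a convex domain. Call $D$ {\em universal} if the following functions are locally uniform limits on $D$ of polynomials $p_w(\beta,\cdot)$: all holomorphic functions if $\beta\neq0$, and all squares of holomorphic functions if $\beta=0$. No more can be asked when $\beta=0$. For then $p_w$ is a square or $z$ times a square \cite[Theorem 5.3]{MM}, and by Montel's theorem a limit of squares is a square.

\begin{lemma}\label{lift}
If ${\cal G}$ is dense in the holomorphic solutions on $\{\beta\}\times D$, then $D$ is universal.
\end{lemma}
\noindent{\bf Proof.} We need a solution for which (\ref{p1}) is a prescribed function $F$. If $\beta=0$ and $F=h^2$, take $q_0=1$, $q_1=0$ and $q_3=-q_2=h/4z$. If $\beta\neq0$, the form $\beta s^2-(\beta+4)t^2$ is a product of two independent linear forms, so it represents every holomorphic function. Represent $F/(a_2a_3)$ to define $q_1$ and $q_3-q_2$, and represent $\beta-F$ to define $q_0$ and $a_3q_2+a_2q_3$. This determines $q_2$ and $q_3$, since $a_2+a_3=-\beta\ne0$. Then $p=F$ by (\ref{p1}), and $N(\bu)=1$ by (\ref{p2}). \hfill$\Box$

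\begin{theorem}\label{values}
Let $\beta=\beta(f)\ne-4$, let $g$ have order two, and put $\gamma=\gamma(f,g)$. Unless $\langle f,g\rangle$ is discrete and equal to $\langle f\rangle*\langle g\rangle$, every neighbourhood of $\gamma$ contains a universal disk. On its compact subsets, accuracy $\epsilon$ is attained by words of length $O(\log^\kappa(1/\epsilon))$. If $(\beta,\gamma)\notin\IR^2$ satisfies statement 1 of Theorem \ref{main}, the disk may be centred at $\gamma$.
\end{theorem}
\noindent{\bf Proof.} A holomorphic map into $SL(2,\IC)$ on a slice of a bidisk extends to the bidisk. So Theorem \ref{main} and Lemma \ref{lift} give a universal disk, with the length bound, about each $\gamma'$ for which $(\beta,\gamma')\notin\IR^2$ satisfies statement 1. That statement is an open condition. It is therefore enough to show that it holds at points $(\beta,\gamma')$ arbitrarily near $(\beta,\gamma)$.

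If it fails at $(\beta,\gamma)$, we claim that $\gamma$ is a root of a non-zero polynomial $p_w(\beta,\cdot)$. For $\gamma\in\{0,\beta\}$ take $w=bab^{-1}$, with $p_w=z(z-x)$. Otherwise the group is discrete but is not the free product. A relation then gives a good word $w=ba^{r_1}b^{-1}a^{r_2}\cdots b^{\pm1}$, with every $f^{r_j}\neq1$, such that $w(f,g)\in\langle f\rangle$. Hence $p_w(\beta,\gamma)=0$. Choose a closed disk $E$ disjoint from its images under the non-trivial elements of $\langle f\rangle$, and an involution $g'$ exchanging its interior and exterior. Then $w(f,g')$ sends the fixed points of $f$ into $E$, and so fixes none of them. Thus $p_w(\beta,\gamma(f,g'))\neq0$, proving the claim.

Now let $\gamma'\ne\gamma$ be close to $\gamma$, let $g$ now be an involution with $\gamma(f,g)=\gamma'$, and put $f'=w(f,g)\,f\,w(f,g)^{-1}$. Then $\gamma(f,f')=p_w(p_w-\beta)$ is small and non-zero. Cao \cite{Cao} proved that $|\gamma(f,f')|\ge2-2\cos(\pi/7)$ if $\beta(f)=\beta(f')$ and $\langle f,f'\rangle$ is discrete and non-elementary. An elementary discrete group with $\gamma(f,f')\ne0$ and with neither generator of order two is $A_4$, $S_4$ or $A_5$ \cite{Bea}, and these give finitely many values of $\gamma(f,f')$. So $\Gamma(\beta,\gamma')$ is not discrete, as required. \hfill$\Box$

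\bigskip

\noindent{\bf Remark.} The last paragraph also shows that a universal disk consists of non-discrete parameters. By Hurwitz's theorem, given finitely many points of such a disk, a single trace polynomial has roots as near as we like to each of them, and none elsewhere in a given compact subset of the disk.

\bigskip

In two cases Theorem \ref{criterion} gives large explicit domains.

\begin{theorem}\label{slices}
If $\beta=-4\sin^2\pi\alpha$ with $\alpha$ real and irrational, then the upper half-plane is universal. If $\beta=0$, then the half-disk $\ID^+=\{|z|<1,\ {\rm Im}\,z>0\}$ is universal, while on any larger domain even the constant $i$ is not a limit of trace polynomials.
\end{theorem}
\noindent{\bf Proof.} By Lemmas \ref{runge} and \ref{lift}, universality follows once we verify (a) and (b) on compact sets $K$.

In the first case $\beta\notin\IZ$, so $\IZ[\beta]$ is dense in $\IR$ and (a) holds. With $\theta=2\pi\alpha$ we have
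\[ \bw_1^n=\cos n\theta+\frac{\sin n\theta}{2\sin\theta}(e_2+e_3), \]
and this gives (b).

In the second case $|z|\le\rho<1$ on $K$. Approximate $1/(2z^n)$ to within $1$ by a real polynomial, round the coefficients to integers and multiply by $z^n$. The result is within $\rho^n(1+(1-\rho)^{-1})$ of $1/2$, so (a) holds. For (b) we use Shimizu's iteration, in the normalisation of \cite[Theorem 5.2]{MM}:
\[ A=\begin{bmatrix}1&1\\0&1\end{bmatrix},\quad A'=\begin{bmatrix}1&0\\-z&1\end{bmatrix},\quad
\bu=\begin{bmatrix}q_0+zq_1&2(q_2+q_3)\\2z(q_3-q_2)&q_0-zq_1\end{bmatrix}. \]
Put $B_0=A'$ and $B_{n+1}=B_nAB_n^{-1}$. If $B_n$ has first column $(s_n,t_n)$, then
\[ B_{n+1}=\begin{bmatrix}1-s_nt_n&s_n^2\\-t_n^2&1+s_nt_n\end{bmatrix}. \]
So $t_n=-z^{2^n}$ and $|s_n|\le(1-\rho)^{-1}$, whence $B_n\to A$ uniformly on $K$. The elements $B_nA^{-1}$ of ${\cal G}$ tend to $1$, and for them $q_3-q_2=t_n/2z$ is invertible. This gives (b).

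Let $D$ be a domain properly containing $\ID^+$. If it contains a real point, then $i$ is not a limit of real polynomials. Otherwise it contains a closed disk $E$ outside the closed unit disk $\overline\ID$. The set $\overline\ID\cup E$ has logarithmic capacity greater than $1$. For $t<1$ close to $1$, so does $t(\partial\ID\cup E)\setminus\{\pm t\}$, and hence so does a compact subset of it. This subset lies in the union of $D$ and its mirror image, and on it every non-zero integer polynomial has maximum modulus at least $1$; see \cite[Chapter 5]{Ran} for these facts. Thus a sequence of integer polynomials converging locally uniformly on $D$ is eventually constant, and its limit is not $i$. \hfill$\Box$

\section{Fricke polynomials.}

At a dense subgroup of $SL(2,\IC)$ we can dispense with the special identities of Lemma \ref{scalars}.

\begin{theorem}\label{family}
Let $G$ be a finitely generated group of holomorphic maps from a neighbourhood of $\omega\in\IC^k$ to $SL(2,\IC)$. Suppose that $G(\omega)$ is dense in $SL(2,\IC)$, and that the differentials of the traces span the cotangent space at $\omega$. Then on any sufficiently small polydisk $U$ about $\omega$, every holomorphic map $U\to SL(2,\IC)$ is approximated to within $\epsilon$ on each compact set by words of length $O(\log^\kappa(1/\epsilon))$, where $\kappa$ depends only on $k$.
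\end{theorem}
\noindent{\bf Proof.} Let $K$ be a small closed polydisk about $\omega$ and ${\cal A}$ the closure on $K$ of the complex polynomials. Let $H$ be the closure of $G$ on $K$, and $L=L(H)$. As in \S 6.1 it suffices to show that $L$ consists of all traceless matrices over ${\cal A}$.

The tetrahedral group acts irreducibly on traceless matrices. By Schur's lemma the sum of the twelve conjugates of $\Ad h$ under it is the scalar $4({\rm tr}^2h-1)$, which is $1/2$ when ${\rm tr}^2h=9/8$. Approximate the twelve conjugates of such an $h$ by elements of $G(\omega)$. We see that Lemma \ref{sqrt} applies on a neighbourhood of $\omega$. Using density again, if $K$ is small enough then $L$ contains three logarithms of words which form a basis of the traceless matrices over ${\cal A}$. It remains to show that ${\cal A}L\subset L$.

Given $h\in G$, choose $h'\in G$ so that $h'$, $hh'$ and $hh'^{-1}$ have non-zero traces at $\omega$. The identity $\tr h\;\tr h'=\tr hh'+\tr hh'^{-1}$ shows that $\tr h$ is locally a holomorphic function of squared traces. So $k$ squared traces form local coordinates at $\omega$. Some squared trace is not real at $\omega$, and as in Lemma \ref{runge} the constant $i$ is a limit of real polynomials in it. Hence for small $K$ the functions $\tr(\Ad h)={\rm tr}^2h-1$ generate ${\cal A}$ as a closed real algebra.

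The alternating sum of the six products $\ad(X_{\sigma1})\ad(X_{\sigma2})\ad(X_{\sigma3})$ is a scalar $\delta(X_1,X_2,X_3)$, and $\delta$ is a non-zero alternating form. This need only be checked on $I_1,I_2,I_3$. Let $J$ be the closed real span of $\delta(L,L,L)$. As $L$ is a Lie algebra, $JL\subset L$. We now use a device familiar from Razmyslov's work on trace identities. For any linear operator $T$,
\[ \tr(T)\,\delta(X_1,X_2,X_3)=\delta(TX_1,X_2,X_3)+\delta(X_1,TX_2,X_3)+\delta(X_1,X_2,TX_3). \]
With $T=\Ad h$ this shows that $J$ is an ideal of ${\cal A}$. It contains a unit, since $L$ contains a basis. Hence $J={\cal A}$. \hfill$\Box$

\begin{corollary}\label{fricke}
If $A,B$ generate a dense subgroup of $SL(2,\IC)$, then the Fricke polynomials $\tr w$ are dense in the holomorphic functions on a polydisk about $(\tr A,\tr B,\tr AB)$, with the length bound of Theorem \ref{family}.
\end{corollary}
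\noindent{\bf Proof.} The three traces define a submersion at an irreducible pair. Apply the theorem to a local section and the maps $\left[\begin{smallmatrix}F&-1\\1&0\end{smallmatrix}\right]$. \hfill$\Box$

\section{Polynomial solutions.}

We now prove Theorem \ref{free}. The $a_i$ are all positive on an open triangle in $\IR^2$. So a non-zero quaternion with coordinates in $\IR[x,z]$ has non-zero determinant.

\subsection{A free action.}

Let $\IK$ be the field of Laurent series in $1/a_1$ over an algebraic closure of $\IC(a_2/a_1)$, with its valuation $\nu$. It contains $\IC(x,z)$, and the valuation of a polynomial is minus its total degree. The ratios $a_i/a_1$ are units, so their square roots $n_i/n_1$ lie in $\IK$. Hence the $e_i$ are matrices over $\IK$, and ${\cal V}\subset SL(2,\IK)$.

Let ${\cal T}$ be the tree of lattices of $\IK^2$, with standard vertex $o$; see \cite{Ser} for the facts we use. The group $PGL(2,\IK)$ acts on ${\cal T}$, and $SL(2,\IK)$ moves every vertex an even distance. If $\bu\in{\cal V}$ fixes a vertex, its trace has non-negative valuation and so is constant. Then $q_0=1$, so $N(\bu-1)=0$ and $\bu=1$. Thus ${\cal V}$ acts freely, and is the fundamental group of the graph ${\cal T}/{\cal V}$. In particular it is free. An argument of this kind in one variable appears in \cite[\S 9.10]{Pro}.

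For $S\in\{A^{\pm1},A'^{\pm1}\}$ the matrix $S/n_1$ has integral entries, and its determinant $4/a_1$ has valuation one. So $So$ is a neighbour of $o$. The four neighbours are distinct, because $S^{-1}S'$ is a non-trivial element of ${\cal G}$ when $S\ne S'$. They lie in a single ${\cal V}$-orbit, since $S'S^{-1}\in{\cal G}$, and by parity this is not the orbit of $o$. The four edges from $o$ to $So$ therefore project to four distinct edges joining the same two vertices. The fundamental group of this subgraph is free on the elements $SA^{-1}$, $S\neq A$, which generate ${\cal G}$. So ${\cal G}$ is a free factor of ${\cal V}$ of rank three.

As ${\cal V}$ is countable, it remains to show that it is not finitely generated.

\subsection{New solutions from old.}

We conjugate by J\o rgensen's half-turn about the common perpendicular of two axes. This introduces a denominator, but suitable words absorb it.

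\begin{lemma}\label{theta}
Suppose that $\bu,\bv\in{\cal V}$ do not commute, and let $\theta=\bu\bv-\bv\bu$. Then ${\cal V}$ has a non-trivial normal subgroup ${\cal N}$ with $\theta{\cal N}\theta^{-1}\subset{\cal V}$.
\end{lemma}
\noindent{\bf Proof.} Let $\Lambda$ and $\Lambda'$ be the $\IZ[x,z]$-spans of the groups ${\cal V}$ and $\langle\bu,\bv\rangle$. These are rings, and their elements have coordinates in $\frac12\IZ[x,z]$. The quaternion $\theta$ is traceless and orthogonal to the traceless parts of $\bu$ and $\bv$. So
\[ \theta\bu=\bu^{-1}\theta,\qquad\theta\bv=\bv^{-1}\theta,\qquad\theta^2=-N(\theta)=\tr[\bu,\bv]-2=:D, \]
and $D$ is a non-zero element of $\IZ[x,z]$. Let ${\cal N}={\cal V}\cap(1+D\Lambda)$, a normal subgroup. If $1+D\lambda\in{\cal N}$, then
\[ \theta(1+D\lambda)\theta^{-1}=1+\theta\lambda\theta\in\Lambda . \]
Conjugation preserves the trace and determinant, so this element is in ${\cal V}$.

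Now $\theta\Lambda'=\Lambda'\theta$ is an ideal of $\Lambda'$ with commutative quotient. So the derived group of $\langle\bu,\bv\rangle$ lies in $1+\theta\Lambda'$. By (\ref{comm}) the second derived group lies in $1+D\Lambda'$, and hence in ${\cal N}$. It is non-trivial, because $\langle\bu,\bv\rangle$ is a non-abelian free group. \hfill$\Box$

\bigskip

Let ${\cal T}_0$ be the minimal ${\cal V}$-invariant subtree of ${\cal T}$, which is the subtree spanned by the axes of the non-trivial elements. The axes of a non-trivial normal subgroup span an invariant subtree, and so they too span ${\cal T}_0$. Therefore each $\theta$ as in Lemma \ref{theta} maps ${\cal T}_0$ into itself. Being an involution in $PGL(2,\IK)$, it preserves ${\cal T}_0$.

\subsection{Infinite rank.}

The trace of $\bw_1$ has valuation $-1$. So we may choose a basis of $\IK^2$ in which
\[ \bw_1=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\qquad
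\bw_2=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
\bw_3=\begin{bmatrix}a'&b'\\c'&d'\end{bmatrix}, \]
with $\nu(\lambda)=-1$. In this basis $A$ is diagonal, so $\gamma(A,\bw_2)=-xbc$ and $\gamma(A,\bw_3)=-xb'c'$. By (\ref{p1}), $bc=\Delta/x$ and $b'c'=a_2a_3/x$. These are distinct, and neither is $0$ or $-1$, so all eight entries are non-zero.

The ratio of the upper right to the lower left entry of $\bv_n=\bw_2\bw_1^n\bw_3$ is
\[ \rho_n=\frac{ab'+bd'\lambda^{-2n}}{ca'+dc'\lambda^{-2n}} . \]
This is a non-constant M\"obius function of $\lambda^{-2n}$, since $ad\,b'c'-bc\,a'd'=b'c'-bc\ne0$. So the $\rho_n$ are distinct, and they converge in $\IK$ to a non-zero limit. For large $n$ the element $\theta_n=\bw_1\bv_n-\bv_n\bw_1$ acts on the projective line by $\xi\mapsto-\rho_n/\xi$. Consequently ${\cal T}_0$ is preserved by a map
\[ \sigma=\theta_n\theta_{n+1}:\ \xi\mapsto\mu\xi,\qquad 0<\nu(\mu-1)<\infty . \]
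The residue field has characteristic zero, so $\nu(\mu^m-1)=\nu(\mu-1)$ for all $m\ge1$. Hence every power $\sigma^m$ fixes exactly the vertices within distance $\nu(\mu-1)$ of the axis of $\bw_1$.

Suppose that ${\cal V}$ were finitely generated. Then ${\cal T}_0/{\cal V}$ would be finite and, the action being free, ${\cal T}_0$ would be locally finite. Since $\sigma$ fixes a vertex of ${\cal T}_0$, each vertex of ${\cal T}_0$ would be fixed by some power of $\sigma$. So ${\cal T}_0$ would lie within a bounded distance of the axis of $\bw_1$. But it contains the axis of $\bw_2$, which has different ends because $bc\neq0$. This contradiction completes the proof of Theorem \ref{free}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bea} A. Beardon, {\em The geometry of discrete groups}, Springer--Verlag, 1983.

\bibitem{Cao} C. Cao, {\em Some trace inequalities for discrete groups of M\"obius transformations}, Proc. Amer. Math. Soc., {\bf 123}, (1995), 3807--3815.

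\bibitem{DN} C. M. Dawson and M. A. Nielsen, {\em The Solovay--Kitaev algorithm}, Quantum Inf. Comput., {\bf 6}, (2006), 81--95.

\bibitem{DD} B. Deroin and R. Dujardin, {\em Random walks, Kleinian groups, and bifurcation currents}, Invent. Math., {\bf 190}, (2012), 57--118.

\bibitem{Fer} Le Baron O. Ferguson, {\em Approximation by polynomials with integral coefficients}, Math. Surveys 17, Amer. Math. Soc., 1980.

\bibitem{FK} R. Fricke and F. Klein, {\em Vorlesungen \"uber die Theorie der automorphen Functionen}, Teubner, Leipzig, 1897.

\bibitem{GM} F. W. Gehring and G. J. Martin, {\em Commutators, collars and the geometry of M\"obius groups}, J. d'Analyse Math., {\bf 63}, (1994), 175--219.

\bibitem{Glu} A. Glutsyuk, {\em Instability of nondiscrete free subgroups in Lie groups}, arXiv:math/0409556.

\bibitem{MM} T. H. Marshall and G. J. Martin, {\em Polynomial trace identities in $SL(2,\IC)$, quaternion algebras, and two-generator Kleinian groups}, arXiv:1911.11643.

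\bibitem{Mar} G. J. Martin, {\em Nondiscrete parabolic characters of the free group $F_2$: supergroup density and Nielsen classes in the complement of the Riley slice}, arXiv:2001.10077.

\bibitem{Pos} {\em Positive almost laws in every fixed unitary dimension}, arXiv:2612.28531.

\bibitem{Pro} {\em Pronilpotent completions of groups and concordance theory}, arXiv:2612.34007.

\bibitem{Ran} T. Ransford, {\em Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{Ros} Z. M. Rossi, {\em A Solovay--Kitaev theorem for quantum signal processing}, preprint, 2025.

\bibitem{Ser} J.-P. Serre, {\em Trees}, Springer--Verlag, 1980.

\bibitem{Sul} D. Sullivan, {\em Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups}, Acta Math., {\bf 155}, (1985), 243--260.

\bibitem{TZZ} H. Tan, Y. Zhang and Y. Zhang, {\em Bowditch's conjecture for the once-punctured torus}, arXiv:2612.26701.

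\end{thebibliography}
\end{document}
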